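\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib,eqsecnum]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cX}{{\cal X}}
\newcommand{\ba}{{\bf a}}

\begin{document}
\title{Black holes, hidden symmetry and complete separability of massive $p$-form fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Principal Conformal Killing-Yano tensor (PCKYT) separates the variables for a $p$-form field of any degree and any mass, in any number of dimensions. The result holds for the general Kerr-NUT-ADS metric and does not use the Einstein equations. The field is a Pfaffian built from the PCKYT and one scalar function, whose factors obey explicit second order ordinary differential equations. We also prove that no polarization is lost: at a given regular point, any solution agrees to any prescribed order with a finite sum of separated solutions. For a massless field this holds for the field strength.
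\end{abstract}
\maketitle

\section{Introduction}

Rotating black holes with a spherical horizon possess a hidden symmetry, which is generated by the Principal Conformal Killing-Yano tensor (PCKYT). As reviewed by Frolov \cite{Fr} (see also \cite{LRR}), this tensor makes the geodesic equations of the Kerr-NUT-ADS metric \cite{CLP} integrable and separates the Hamilton-Jacobi, Klein-Gordon and Dirac equations. String theory and supergravity also contain antisymmetric tensor fields, many of them massive. It is natural to ask whether their equations separate, and whether the separated solutions describe the whole field.

Lunin separated the Maxwell equations in the Myers-Perry-(A)dS geometry and identified $D-2$ polarizations \cite{L1}. Frolov, Krtou\v{s}, Kubiz\v{n}\'ak and Santos wrote his ansatz in terms of the PCKYT and extended it to the massive vector field in the Kerr-NUT-ADS metric \cite{KFK,FKKS}. They left open whether it captures all polarizations. For the Kerr metric the missing one was found in \cite{Dolan}. Spin two fields have recently been treated in a similar way \cite{GSW,LZ}.

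The work closest to ours is \cite{L2}. There Lunin separated the equations for {\em massless} $p$-forms in the Myers-Perry-(A)dS geometry and gave the separated equations for $p\le4$. He remarked that the method based on a divergence-free potential seems to fail for higher forms. For a massive field this is a real obstacle, since the field equations force the divergence to vanish.

In this paper we construct a divergence-free ansatz for every $p$. Theorem 1 gives the separated equations in a single formula for all degrees, masses and dimensions, with arbitrary NUT parameters and even arbitrary metric functions. Theorem 2 shows that these solutions are locally complete. In particular, they contain all $\binom{D-1}{p}$ polarizations of a massive field and all $\binom{D-2}{p}$ polarizations of a massless one.

The form of the ansatz is suggested by the Bethe vectors of the Gaudin model \cite{Gaudin,SchV}, whose relation to separation in ellipsoidal coordinates is well known \cite{Kuz}. The proof of Theorem 1 is a direct calculation. The proof of Theorem 2 uses two published results \cite{IT,SV}, which we state where they are needed.

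\section{Kerr-NUT-ADS metric and Principal Conformal Killing-Yano tensor}

\subsection{Definition}

Let $D=2n+\ve\ge4$, where $\ve=0$ or $1$. In the coordinates $x_\mu$ ($\mu=1,\dots,n$) and $\psi_j$ ($j=0,\dots,n-1+\ve$) the metric has the orthonormal coframe \cite{LRR}
\be\label{frame}
e^\mu=\frac{dx_\mu}{\sqrt{Q_\mu}},\qquad
\hat e^\mu=\sqrt{Q_\mu}\sum_{j=0}^{n-1}S^{(j)}_\mu d\psi_j,\qquad
\hat e^0=\sqrt{Q_0}\sum_{j=0}^{n}S^{(j)}d\psi_j ,
\ee
\be
Q_\mu=\frac{X_\mu(x_\mu)}{\prod_{\nu\ne\mu}(x_\nu^2-x_\mu^2)},\qquad Q_0=\frac{c}{S^{(n)}} .
\ee
Here $S^{(j)}$ is the $j$th elementary symmetric polynomial in the $x_\nu^2$, and $S^{(j)}_\mu$ is the same polynomial with $x_\mu^2$ omitted. The form $\hat e^0$ and the constant $c\neq0$ are present only for $\ve=1$. The PCKYT is $h=\sum_\mu x_\mu e^\mu\wedge\hat e^\mu$. It obeys
\be\label{PCKY}
\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a,\qquad \xi=\partial_{\psi_0}.
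\ee

The Einstein equations fix the functions $X_\mu$ up to constants, but we leave them arbitrary. We work near a {\em regular point}, where the $x_\mu^2$ are distinct and non-zero and $X_\mu\ne0$. All tensors are complexified, so the Lorentzian case $x_n=ir$ is included. We may take the $X_\mu$ to be analytic, because each assertion at a given point involves only finitely many of their derivatives.

\subsection{Properties of the resolvent of the PCKYT}

Put $J^a{}_b=ih^a{}_b$ and $\zeta=i\xi$. The eigenvalues of $J$ are $\pm x_\mu$, together with $0$ if $\ve=1$. For a complex parameter $w$ define
\be
G=(w-J)^{-1},\qquad P=w^\ve\prod_\mu(x_\mu^2-w^2),\qquad k=G\zeta,\qquad s=\zeta\cdot k ,
\ee
\be
\alpha=k_ae^a,\qquad \pi^a=G^a{}_be^b,\qquad \beta=G_{ab}e^ae^b ,
\ee
where $e^a$ is any coframe. From now on we omit wedge signs and identify vectors with one-forms. A bar denotes the substitution $w\to-w$. A prime denotes $d/dw$, applied after the bar. A subscript $w$ or $v$ shows the value of the parameter. Since $G^T=-\bar G$, we have $\bar s=-s$ and $\bar\beta=\beta$. The coframe (\ref{frame}) gives
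\be\label{explicit}
s=-\sum_\mu\frac{wQ_\mu}{w^2-x_\mu^2}-\frac{\ve Q_0}{w},\qquad
\frac P2(k-\bar k)=-iw^{1+\ve}\sum_{j=0}^{n-1+\ve}(-w^2)^{n-1-j}\partial_{\psi_j}.
\ee

The resolvent identity $G_w^TG_v=(G_v-G_{-w})/(w+v)$ implies
\be\label{dots}
k_w\cdot k_v=\frac{s_w+s_v}{w+v},\qquad
\pi_w\cdot k_v=\frac{\alpha_v-\alpha_{-w}}{w+v},\qquad
\pi_w\cdot\pi_v=\frac{\beta_v-\beta_w}{w+v}.
\ee
Let $\iota_c$ be the contraction with the $c$th frame vector. We regard $\iota$ and $\nabla$ as vector-valued operators. Then
\be\label{iota}
\iota\alpha=k,\qquad\iota\beta=\pi+\bar\pi,\qquad\iota\cdot\bar\pi=-P'/P .
\ee
Put $\Omega^a{}_b=\nabla_b\zeta^a$. This matrix is antisymmetric. It commutes with $J$, because both the Lie derivative and the covariant derivative of $h$ along $\xi$ vanish. From $\nabla G=G(\nabla J)G$ and (\ref{PCKY}) one obtains
\be\label{nabla}
\nabla\log P=k+\bar k,\quad
\nabla s=\Omega(\bar k-k)-s(k+\bar k),\quad
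\nabla\alpha=(\Omega-s)\bar\pi-\alpha k,\quad
\nabla\beta=\pi\alpha+\bar\pi\bar\alpha .
\ee

Define a function $\cX(w)$ on small discs around the eigenvalues. Put $\cX=w^{1+\ve}X_\mu(\pm w)$ near $\pm x_\mu$ and, if $\ve=1$, put $\cX=-c$ near $0$. This function does not depend on the spacetime point. By (\ref{explicit}), the odd function
\be
\Xi=\cX/P
\ee
has the same polar parts as $s$. Thus $\tilde s=\Xi-s$ is holomorphic on the discs, and so is
\[
\nabla\tilde s=(\Omega-\tilde s)k-(\Omega+\tilde s)\bar k .
\]
The vector $\zeta$ has a non-zero component along each eigenvector of $J$. Taking residues, we find that $\Omega$ acts as $\tilde s(\pm x_\mu)$ on the eigenvector with eigenvalue $\pm x_\mu$. On the kernel of $J$ it acts as $0=\tilde s(0)$. Hence $(\Omega-\tilde s)G$ and its reflection $(\Omega+\tilde s)\bar G$ are holomorphic, and
\be\label{key}
\nabla\alpha=-\Xi\bar\pi-\alpha k+\mbox{(terms holomorphic in $w$)} .
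\ee

\section{Separation of variables}

\subsection{Ansatz and separated equations}

Let $\cD=\iota\cdot\nabla$ be the divergence, $(\cD A)_{b\dots}=\nabla^aA_{ab\dots}$. A $p$-form of mass $m$ obeys the equation
\be\label{field}
\cD\,dA=m^2A .
\ee
Choose distinct complex numbers $u_1,\dots,u_p$ with $u_i+u_j\ne0$ for all $i,j$, and work where they are not eigenvalues of $J$. Put
\be
Z=e^{i\sum_jL_j\psi_j}\prod_\mu R_\mu(x_\mu),\qquad \ba_i=(u_i-J)^{-1}d\log Z .
\ee
Introduce constants $\eta_i$ which anticommute with each other and with one-forms. We define $A$ as the coefficient of $\eta_1\cdots\eta_p$ in $e^{F_0}$, where
\be\label{ansatz}
F_0=\log Z+\sum_i\eta_i\ba_i+\sum_{i<j}\eta_i\eta_j\,\frac{d\ba_i-d\ba_j}{u_i+u_j}.
\ee
For even $p$ this means that
\be
A=\pm Z\,{\rm Pf}\left(\ba_i\ba_j-\frac{d\ba_i-d\ba_j}{u_i+u_j}\right).
\ee
For odd $p$ the matrix is bordered by the $\ba_i$. The case $p=1$ is the ansatz of \cite{L1,KFK,FKKS}. We collect the separation constants in the functions
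\be
L(w)=\sum_{j=0}^{n-1+\ve}L_j(-w^2)^{n-1-j},\qquad K(w)=\sum_{j=0}^{n-1+\ve}K_j(-w^2)^{n-1-j}.
\ee

\medskip\noindent{\bf Theorem 1.} {\em Suppose that
\be\label{ends}
K_0=m^2,\qquad\mbox{and, if $\ve=1$,}\qquad K_n=-\frac{L_n^2}{c}-2L_n\sum_i\frac1{u_i},
\ee
and that the $u_i$ obey the algebraic equations
\be\label{Bethe}
K(u_i)=L'(u_i)+\left(\frac{\ve}{u_i}-\sum_{j=1}^p\frac2{u_i+u_j}\right)L(u_i).
\ee
Put $q(x)=\prod_i(u_i^2-x^2)$, and let each $R_\mu(x)$ solve
\be\label{ODE}
\frac q{x^\ve}\frac d{dx}\left(\frac{x^\ve X_\mu}{q}\frac{dR_\mu}{dx}\right)
=\left(\frac{L(x)^2}{X_\mu}+\sum_i\frac{2u_iL(x)}{u_i^2-x^2}+K(x)\right)R_\mu .
\ee
Then $\cD A=0$ and $\cD\,dA=m^2A$.}
\medskip

We call these forms {\em separated solutions}. They depend on the $D-1$ separation constants $L_0,\dots,L_{n-1+\ve}$ and $K_1,\dots,K_{n-1}$. The choice of a solution of (\ref{Bethe}) selects the polarization.

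To prove the theorem we add one more anticommuting constant $\eta_0$ and put $F=F_0+\eta_0dF_0$. Then
\be\label{both}
\cD e^F=\cD e^{F_0}-\eta_0\,\cD\,de^{F_0},
\ee
so both assertions will follow from the calculation of one divergence.

\subsection{Contour form of the ansatz}

Let $\Gamma$ consist of small circles around the eigenvalues of $J$ and the points $\pm u_i$, placed symmetrically under $w\to-w$. We write $\oint$ for $(2\pi i)^{-1}\int_\Gamma dw$. Put
\be
\cL=w^{1+\ve}L,\qquad\cK=w^{1+\ve}K,\qquad
\chi=\eta_0+\sum_i\frac{\eta_i}{u_i-w},\qquad\lambda=\sum_i\frac1{u_i-w}.
\ee
Near $\pm u_i$ set $\cX=w^{1+\ve}$. Equation (\ref{key}) holds there trivially. Define an odd function $t(w)$ by $t=R_\mu'/R_\mu$ near $x_\mu$, by $t=\cL/\cX$ near $u_i$, and by $t=0$ near $0$. Finally, put
\be
\rho=\cL/\cX-t .
\ee
Since $\rho$ vanishes near each $u_i$, the product $\rho\chi$ is holomorphic inside $\Gamma$.

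We need two properties of $\rho$. The first is
\be\label{grad}
\nabla\log Z=\oint\rho k=\rho(J)\zeta .
\ee
Indeed, (\ref{explicit}) and (\ref{nabla}) give $k\cdot\nabla\log Z=\cL/P-\sum_\mu x_\mu Q_\mu t(x_\mu)/(w^2-x_\mu^2)$. This function has the same polar parts as $\bar\rho\,\Xi$, and so does $k\cdot\rho(J)\zeta$. The residues of $k$ form a basis, which proves (\ref{grad}).

The second is a {\em reflection rule}. Let $Y(w)$ be rational, vanish at infinity, and have all its poles inside $\Gamma$. Then
\be\label{refl}
\oint\rho\,\Xi\,(Y+\bar Y)=\oint(\rho+\bar\rho)\,\Xi\,Y=2\oint\frac{\cL Y}{P}=0 ,
\ee
because the last integrand is $O(w^{-2})$ at infinity.

By (\ref{grad}), $\ba_i=\oint\rho\alpha/(u_i-w)$. By (\ref{key}), $d\alpha=-\Xi\beta$ up to holomorphic terms. Together with (\ref{refl}) this gives
\[
d\ba_i=-\oint\frac{\rho\,\Xi\beta}{u_i-w}=\oint\frac{\rho\,\Xi\beta}{u_i+w}.
\]
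Expanding $\chi\bar\chi$ in partial fractions, we arrive at
\be\label{F}
F=\log Z+\oint\rho\left(\chi\alpha-\tfrac12\,\Xi\beta\chi\bar\chi\right).
\ee

This formula also shows that $A$ is regular at the zeros of $R_\mu$. The part of $F$ which depends on $R_\mu$ is $\log R_\mu-tY_1-t'Y_2$, where $Y_j$ is the coefficient of $(w-x_\mu)^{-j}$ in $\chi\alpha+\bar\chi\bar\alpha-\Xi\beta\chi\bar\chi$. Let $e_\pm$ be the eigenvectors for $\pm x_\mu$, with $e_+\cdot e_-=1$, and let $\zeta_\pm=\zeta\cdot e_\pm$. The residues of $\alpha,\bar\alpha,\beta,\Xi$ at $x_\mu$ are $\zeta_-e_+$, $-\zeta_+e_-$, $e_+e_-$, $\zeta_+\zeta_-$. Using $\chi^2=\bar\chi^2=0$ one finds $Y_1^2=-2Y_2$ and $Y_1Y_2=0$. The corresponding factor of $e^F$ is therefore $R_\mu-Y_1R_\mu'-Y_2R_\mu''$, which is linear in $R_\mu$.

\subsection{Divergence of the ansatz}

We start from $e^{-F}\cD e^F=\iota\cdot\nabla F+\nabla F\cdot\iota F$. Introduce the anticommuting quantities
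\be
\theta=\chi-\chi\bar\chi\bar\alpha,\qquad\phi=\alpha-\Xi\beta\bar\chi ,
\ee
and the derivation $M_v=\sum_{i=1}^p(u_i-v)^{-1}\eta_i\,\partial/\partial\eta_i$. It obeys $M_v\chi_w=(\chi_w-\chi_v)/(w-v)$. We differentiate (\ref{F}) using (\ref{iota}), (\ref{nabla}), (\ref{key}) and (\ref{grad}), and combine the terms quadratic in $\chi$ by the reflection rule. The result is
\be\label{dF}
\nabla F=\oint\rho\left[(1-\chi\phi)k-\Xi\theta\bar\pi\right],\qquad
\iota F=-\oint\rho\chi\left(k+\Xi\bar\chi\pi\right),\qquad
M_vF=\oint_w\rho_w\frac{\chi_w-\chi_v}{w-v}\,\phi_w .
\ee

{\em The term $\iota\cdot\nabla F$.} By (\ref{dots}),
\[
k\cdot k=\frac sw,\qquad\bar\pi\cdot k=\alpha',\qquad\pi\cdot k=\bar\pi\cdot\bar k=\frac{\alpha-\bar\alpha}{2w}.
\]
In the term $\rho\chi s/w$ one may replace $s$ by $\Xi$, since $\tilde s/w$ is holomorphic. Hence
\be\label{one}
\iota\cdot\nabla F=\oint\rho\,\Xi\left[\frac\chi w+\chi\bar\chi\left(\frac{\alpha-\bar\alpha}w+\alpha'\right)-\frac{P'}P\theta\right]
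=\oint\rho\,\Xi\left[\frac\theta w-\frac{P'}P\theta-\chi\bar\chi\left(\frac{\bar\alpha}w+\bar\alpha'\right)\right].
\ee
The last step is (\ref{refl}) with $Y=\chi\bar\chi(\alpha/w+\alpha')$.

{\em The term $\nabla F\cdot\iota F$.} Write it as $T_1+T_2$, according to the two terms of $\nabla F$. Use the variable $w$ in $\nabla F$ and $v$ in $\iota F$, with the $v$-circles inside the $w$-circles. In $T_1$ the integration over $v$ allows us to replace $s_w+s_v$ by $\Xi_v$. Thus
\[
T_1=-\oint_v\oint_w(\rho\,\Xi)_v\,\rho_w\,
\frac{(1-\chi_w\phi_w)\left[\chi_v+\chi_v\bar\chi_v(\alpha_w-\bar\alpha_v)\right]}{w+v}.
\]
The square bracket equals $\theta_v(1+\bar\chi_v\alpha_w)$, and $(1-\chi\phi)\alpha=\phi+\Xi\beta\bar\theta$. So the numerator is
\[
\theta_v\left[1-(\chi_w-\bar\chi_v)\phi_w\right]+\chi_v\bar\chi_v(\Xi\beta\bar\theta)_w .
\]
Integrating its first term over $w$ we get
\be\label{T1}
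T_1=\oint\rho\,\Xi\,\theta\,(M_{-w}F-\bar\rho)
-\oint_v\oint_w\frac{(\rho\,\Xi\chi\bar\chi)_v(\rho\,\Xi\beta\bar\theta)_w}{v+w}.
\ee
For the second part, (\ref{dots}) gives
\[
T_2=\oint_w\oint_v(\rho\,\Xi\theta)_w\,\rho_v\,
\frac{-\chi_v(\alpha_v-\alpha_w)+\Xi_v\chi_v\bar\chi_v(\beta_v-\beta_w)}{v-w}.
\]
Since $\theta\chi=0$, none of the four terms has a pole at $v=w$. The term with $\alpha_w$ is holomorphic in $v$ and drops out. The terms with $\alpha_v$ and $\beta_v$ combine into $\phi_v$, and
\be\label{T2}
T_2=-\oint\rho\,\Xi\,\theta\,M_wF
-\oint_v\oint_w\frac{(\rho\,\Xi\chi\bar\chi)_v(\rho\,\Xi\beta\theta)_w}{v-w}.
\ee
The double integrals in (\ref{T1}) and (\ref{T2}) cancel by (\ref{refl}), applied to $Y(w)=\chi_v\bar\chi_v\beta_w\theta_w/(v-w)$.

{\em Elimination of $M_{\pm w}F$.} Write $Y\simeq\tilde Y$ if $Ye^F$ and $\tilde Ye^F$ have the same terms containing $\eta_1\cdots\eta_p$. The operator $M_v$ is diagonal on monomials in the $\eta_i$, and it multiplies these terms by $\lambda_v$. Hence $YM_vF\simeq\lambda_vY-M_vY$, and
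\[
\theta\,(M_{-w}-M_w)F\simeq(\bar\lambda-\lambda)\theta+(M_w-M_{-w})\theta .
\]
Put $\Delta=(\chi-\bar\chi)/(2w)$. The derivation $M_w-M_{-w}$ sends $\chi$ to $\chi'-\Delta$ and $\bar\chi$ to $\bar\chi'+\Delta$. Therefore
\[
(M_w-M_{-w})\theta=\chi'-\Delta-(\chi\bar\chi)'\bar\alpha+\chi\bar\chi\bar\alpha/w .
\]
The function $\Delta$ is even, so it drops out of the integral by (\ref{refl}). Adding (\ref{one}), (\ref{T1}) and (\ref{T2}) and integrating by parts, we obtain
\be\label{main}
e^{-F}\cD e^F\simeq\oint\rho\,\Xi\left[\theta'+\left(\frac1w-\frac{P'}P+\bar\lambda-\lambda-\bar\rho\right)\theta\right]=-\oint\frac{\cE\,\theta}{P},
\ee
where $\cE=(\cX\rho)'+\cX\rho\,(\bar\rho-1/w+\lambda-\bar\lambda)$.

\subsection{Complete separation of variables}

So far we have not used the assumptions (\ref{ends})--(\ref{ODE}). Consider the rational function $\cE_0=\cL'-\cL/w-2\bar\lambda\cL-\cK$. One has
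\be
\cE-\cE_0=-(\cX t)'-\cX t^2+\left(\frac1w-\lambda+\bar\lambda\right)\cX t+\frac{\cL^2}{\cX}+(\lambda+\bar\lambda)\cL+\cK .
\ee
This difference has the same parity as $\cX$. It has the following properties.
\begin{itemize}
\item It vanishes identically near $\pm x_\mu$, by (\ref{ODE}).
\item Near $u_i$ we have $\cE=0$, and (\ref{Bethe}) says that $\cE_0(u_i)=0$. So the difference is holomorphic and has a zero at $u_i$. By parity the same is true at $-u_i$.
\item For $\ve=1$ its value at $0$ is $-L_n^2/c-2\lambda(0)L_n-K_n$, which vanishes by (\ref{ends}).
\end{itemize}
The function $\theta/P$ has at most simple poles at $\pm u_i$. The same holds at $0$, because $\chi\bar\chi$ vanishes there. We can therefore replace $\cE$ by $\cE_0$ in (\ref{main}).

The integrand is now rational and all its poles lie inside $\Gamma$. At infinity $\theta\to\eta_0$ and $\cE_0/P=m^2/w+O(w^{-2})$. Hence
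\[
e^{-F}\cD e^F\simeq-m^2\eta_0 .
\]
Comparison with (\ref{both}) gives $\cD A=0$ and $\cD\,dA=m^2A$. This proves Theorem 1.

\section{Completeness of the separated solutions}

\subsection{General remarks}

Hodge duality relates a massive $p$-form to a massive $(D-1-p)$-form, and a massless $p$-form to a massless $(D-2-p)$-form. Apart from scalars and their duals, the following theorem thus covers every form field which propagates.

\medskip\noindent{\bf Theorem 2.} {\em Let $o$ be a regular point, and let $A$ be a smooth solution of (\ref{field}) near $o$.

(i) If $m\ne0$ and $1\le p\le(D-1)/2$, then $A$ agrees at $o$, to any prescribed order, with a finite linear combination of separated solutions.

(ii) If $m=0$ and $1\le p\le(D-2)/2$, then the same holds for the field strength $dA$.}
\medskip

Put ${\cal F}=(A,dA)$ in case (i) and ${\cal F}=dA$ in case (ii). Let $y$ be coordinates centered at $o$, and let $\ell$ be a complex null vector at $o$. We call $\Pi$ a {\em limiting polarization} if there is a sequence of suitably normalized separated solutions whose components obey
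\be\label{limit}
{\cal F}_\tau(y/\tau)\to e^{\ell\cdot y}\,\Pi\qquad(\tau\to\infty),
\ee
together with all derivatives. We shall prove the following statement.

\medskip\noindent{\bf Proposition.} {\em For generic null $\ell$ the limiting polarizations span $\ell\,\Lambda^{p-1}\ell^\perp\oplus\ell\,\Lambda^p\ell^\perp$ in case (i), and $\ell\,\Lambda^p\ell^\perp$ in case (ii).}
\medskip

Let us first deduce the theorem. Fix the order. Let $V$ be the space of Taylor polynomials of ${\cal F}$ for all solutions, and let $V_0\subset V$ be the subspace spanned by separated solutions. The lowest non-zero homogeneous parts of their elements span graded spaces ${\rm gr}\,V$ and ${\rm gr}\,V_0$, of the same dimensions as $V$ and $V_0$. By the field equations, ${\rm gr}\,V$ consists of polynomial forms which are closed and co-closed in the flat metric at $o$.

Under the rescaling $y\to y/\tau$ the subspace $V_0$ tends to ${\rm gr}\,V_0$. So (\ref{limit}) implies that ${\rm gr}\,V_0$ contains $(\ell\cdot y)^j\Pi$ for all $j$ up to the chosen order.

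Now we use a classical fact \cite{IT}. For a given form degree between $1$ and $D-1$, the closed and co-closed forms whose coefficients are homogeneous polynomials of degree $j$ make up an irreducible representation of $O(D,\mathbb C)$. By the Proposition and continuity in $\ell$, the forms $(\ell\cdot y)^j\Pi$ span a non-zero invariant subspace in each summand separately. They therefore span all closed and co-closed forms. Hence ${\rm gr}\,V_0={\rm gr}\,V$ and $V_0=V$.

\subsection{A property of the Gaudin model}

Let $\varphi_1,\dots,\varphi_r$ be commuting symbols with $\varphi_a^2=0$. Consider the equations
\be\label{Gaudin}
\sum_{a=1}^r\frac1{\sigma_i-z_a}+\frac\gamma{\sigma_i}=\sum_{j\ne i}\frac2{\sigma_i-\sigma_j},\qquad i=1,\dots,l .
\ee
To a solution we attach the {\em Bethe vector} $\prod_i\sum_a\varphi_a/(\sigma_i-z_a)$.

\medskip\noindent{\bf Lemma.} {\em Let $0\le l\le r$, $\gamma<0$ and $r+\gamma-2l>-2$. For generic $z_a$ there are isolated solutions of (\ref{Gaudin}) whose Bethe vectors span the homogeneous polynomials of degree $l$ in the $\varphi_a$. If $\gamma=-1$ and $r=2l+1$, they can be chosen so that $\Sigma=\sum_az_a-2\sum_i\sigma_i\ne0$.}
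\medskip

We use Theorems 1 and 4 of \cite{SV} (see also \cite{RV}). For $\gamma=0$, with $j\le r/2$ unknowns and generic $z_a$, they state that the solutions of (\ref{Gaudin}) are non-degenerate and that their Bethe vectors span the space ${\rm Sing}_j$. This is the kernel of $\sum_a\partial/\partial\varphi_a$ in degree $j$. By the representation theory of $sl_2$, the polynomials of degree $l$ are the sum of the spaces $(\sum_a\varphi_a)^{l-j}\,{\rm Sing}_j$ with $j\le\min(l,r-l)$.

Fix such a $j$ and put $r'=r-2j$ and $l'=l-j\le r'$. As in \cite{RV}, we let the points cluster. Put $z_a=1+\epsilon\hat z_a$, and $\sigma_i=1+\epsilon\hat\sigma_i$ for $i\le j$. As $\epsilon\to0$, the $\hat\sigma_i$ obey the equations with $\gamma=0$. The other $l'$ unknowns become the zeros of a polynomial $Y$ such that
\[
\sigma(\sigma-1)Y''-[r'\sigma+\gamma(\sigma-1)]Y'={\rm const}\cdot Y .
\]
Since $\gamma<0$, the only candidate, up to a factor, is $Y={}_2F_1(-l',\,l'-1-r'-\gamma;\,-\gamma;\,\sigma)$. Its degree is exactly $l'$, because $r'+\gamma-2l'>-2$. Also $Y(0)=1$ and $Y(1)=(r'+1-l')_{l'}/(-\gamma)_{l'}\ne0$, where $(\cdot)_{l'}$ is the rising factorial. Its zeros lie at ordinary points of the equation, so they are simple.

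We have found an isolated solution of the limiting system. An isolated solution of a square holomorphic system persists under small perturbations. So it continues to small $\epsilon$, and its normalized Bethe vector tends to $(\sum_a\varphi_a)^{l'}$ times the Bethe vector of the $\hat\sigma_i$. These limits span the required space. If $\gamma=-1$ and $r'=2l'+1$, the sum of the zeros of $Y$ is $-l'^2/2$, and $\Sigma\to r'+l'^2\neq0$. The Lemma thus holds on a non-empty open set of the $z_a$. The set where it holds is constructible, so it holds generically.

\subsection{High frequency solutions}

Given $\ell$, define at the point $o$
\be
\cL_\ell=\tfrac12P\,(k-\bar k)\cdot\ell,\qquad\cK_\ell=-P\,\ell\cdot G\ell,\qquad
\omega=\zeta\cdot\ell,\qquad\kappa=\ell\cdot J^2\ell .
\ee
At infinity $\cL_\ell/P\sim\omega/w$ and $\cK_\ell/P\sim-\kappa/w^3$. Hence $\cK_\ell$ is proportional to $w^{1-\ve}\prod_{a=1}^{n-2+\ve}(w^2-z_a)$ and has $D-3$ zeros. As in (\ref{grad}), write $\ell=(\cL_\ell/\cX-t_\ell)(J)\,\zeta$ with $t_\ell$ odd. Taking residues of $\ell\cdot G\ell$ we find
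\be\label{HJ}
\cX t_\ell^2=\cL_\ell^2/\cX+\cK_\ell\qquad\mbox{at the eigenvalues of $J$.}
\ee
Conversely, given generic $\cL_\ell$ and $z_a$, one can solve (\ref{HJ}) for $t_\ell$. For $\ve=1$ the relation at $w=0$ only fixes the normalization of $\cK_\ell$. So for generic $\ell$ we may treat $\cL_\ell$ and the $z_a$ as independent generic data.

For large $\tau$ choose
\be
\cL=\tau\cL_\ell,\qquad
\cK=\tau^2\cK_\ell+m^2w^{1+\ve}(-w^2)^{n-1}+2\ve L_n\sum_i u_i^{-1}.
\ee
Then (\ref{ends}) holds. Solve (\ref{ODE}) with $R_\mu=1$ and $t=\tau t_\ell$ at $o$. The roots $u_i$ constructed below stay away from $\pm x_\mu$, and from $0$ if $\ve=1$. By (\ref{HJ}), the terms of order $\tau^2$ cancel in the Riccati equation for $t$. In the rescaled variable $\tau(x_\mu-x_\mu(o))$, the difference $t-\tau t_\ell$ then obeys an equation with bounded coefficients, whose quadratic term is $O(1/\tau)$. This difference is therefore locally bounded, with all derivatives. It follows that at the point $y/\tau$
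\be\label{est}
Z/Z(o)\to e^{\ell\cdot y},\qquad\nabla\log Z=\tau\ell+O(1),\qquad\rho,\ \rho'=O(\tau)\ \mbox{ at the eigenvalues of $J$}.
\ee
These estimates may be differentiated in $y$.

It remains to solve (\ref{Bethe}), which we write as
\be\label{B2}
\frac{\cK}{\cL}(u_i)=\frac{\cL'}{\cL}(u_i)-\frac2{u_i}-\sum_{j\ne i}\frac2{u_i+u_j}.
\ee
We look for solutions in which $f=p$, $p-1$ or $p-2$ roots remain bounded and the others tend to infinity. We require $0\le f<(D-1)/2$ and put $N=D-3-2f$. The bounded roots are either single or paired.

{\em Single roots.} These tend to distinct zeros of $\cK_\ell$, no two of them opposite. Multiplied by $\cL/\tau^2$, their equations tend to $\cK_\ell(u_i)=0$. For $\ve=0$ one of the limits may be $0$. The root itself is then non-zero, since $\cL'(0)\ne0$.

{\em Paired roots.} There are $l$ pairs of the form $u_\pm=\pm\nu+\delta/\tau$. The function $\cK/\cL$ is even. The sum of the two equations, divided by $\tau$, and their difference give in the limit
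\be\label{pair}
\delta=-\frac{\cL_\ell(\nu)}{\cK_\ell(\nu)},\qquad
\frac{\cK_\ell'}{\cK_\ell}(\nu)=\frac2\nu+\sum_j\frac{2\nu}{\nu^2-u_j^2}.
\ee
The sum runs over the other bounded roots. For $\sigma=\nu^2$ the second equation is (\ref{Gaudin}), where the $z_a$ are those not used by single roots. Here $\gamma=-(1+\ve)/2$, except that $\gamma=-3/2$ if a single root tends to $0$. In every case $r+\gamma-2l=N/2-1>-2$, so the Lemma applies. Its solutions depend only on these $z_a$ and scale with them. For generic $\ell$ the points $\pm\nu$ therefore avoid the zeros of $P$, $\cL_\ell$ and $\cK_\ell$.

{\em One large root.} Expand in powers of $v=1/u$:
\[
H(v)=\frac{\cK-\cL'}{\cL}(u)+\frac2u+\sum_{\rm bounded}\frac2{u+u_j}=\sum_{j\ge0}H_jv^j .
\]
The odd coefficients are $O(1)$ and the even ones are $O(\tau)$. The first three are
\[
H_0=-\frac{m^2}{\tau\omega},\qquad H_1=-N,\qquad H_2=-\frac{\tau\kappa}\omega+O(1).
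\]
The equation for the large root is $H(v)=0$. With $v=\hat v/\tau$ its limit is
\be\label{onelarge}
\kappa\hat v^2+N\omega\hat v+m^2=0 .
\ee
In case (i) this has two distinct non-zero solutions. In case (ii) it has one, because $N=D-1-2p>0$.

{\em Two large roots} are used only in case (i), where $N=D+1-2p\ge2$. Let $v_1,v_2$ be their inverses, $b_1=v_1+v_2$ and $b_2=v_1v_2$. The equations $H(v_1)=H(v_2)=-2b_2/b_1$ can be written as
\be\label{twolarge}
\sum_{j\ge1}H_jU_{j-1}=0,\qquad b_1H_0+(2-N)b_2-b_2^2\sum_{j\ge3}H_jU_{j-3}=0 ,
\ee
where $U_j=(v_1^{j+1}-v_2^{j+1})/(v_1-v_2)$. For odd $j$ the polynomial $U_j$ is divisible by $b_1$. The first equation gives $\tau b_1\to-N\omega/\kappa$. If $N>2$, the second has a solution with
\[
\tau^2b_2\to\frac{Nm^2}{(N-2)\kappa}.
\]
If $N=2$, that is $D=2p+1$, we put $b_2=\hat b/\tau$ instead. Let $C$ be the sum of the squares of the zeros of $\cL$. Then
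\[
H_3=2\sum_{\rm bounded}u_j^2-C,\qquad \frac{H_4}{H_2}\to\frac C2-\sum_{a=1}^{n-1}z_a,\qquad b_1H_2\to2 .
\]
Hence $H_3+b_1H_4\to-2\Sigma$, and the limiting equation is $\kappa\Sigma\,\hat b^2=-m^2$. In this case $\gamma=-1$ and $r=2l+1$. So $\Sigma\ne0$ by the Lemma, and there are two solutions $\pm\hat b\ne0$.

In the rescaled unknowns all these equations, multiplied by suitable powers of $\tau$, are holomorphic in $1/\tau$. At $1/\tau=0$ the system is triangular and the solutions just described are isolated. They therefore continue to exact solutions of (\ref{Bethe}) for large $\tau$. For generic $\ell$ these have distinct roots with $u_i+u_j\ne0$.

\subsection{Limiting polarizations}

Put $\ell_w=G_w\ell$, and let $T$ be the span of the vectors $\ell_\nu$ for the $D-3$ zeros $\nu$ of $\cK_\ell$. These vectors, $\ell$ and $J\ell$ are all orthogonal to $\ell$. They are independent, because a generic $\ell$ is a cyclic vector of $J$. Thus
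\be\label{split}
\ell^\perp=\langle\ell,\,J\ell\rangle\oplus T .
\ee

Consider the two-form $B(w)=\beta+\ell_w\ell_{-w}/(\ell\cdot G\ell)$, an even rational function of $w$. Its two terms have opposite residues $\pm e_+e_-$ at $x_\mu$, and both are regular at $0$. Its value at infinity is divisible by $\ell$. Hence, modulo forms divisible by $\ell$,
\be\label{B}
B(w)\equiv\sum_a\frac{\varphi_a}{w^2-z_a},\qquad
\Theta:=\sum_a\varphi_a\equiv J_{ab}e^ae^b-\frac2\kappa\,(J\ell)(J^2\ell).
\ee
Here $\varphi_a$ is a non-zero multiple of $\ell_{\sqrt{z_a}}\,\ell_{-\sqrt{z_a}}$. The second relation is the coefficient of $w^{-2}$ in the first.

Now evaluate in (\ref{F}) the residues at the points $-u_j$. With ${\cal V}=\cL\beta/P$ we get
\be\label{F2}
F=\log Z+\chi(J)\,d\log Z+\sum_j{\cal V}(u_j)\chi(-u_j)\eta_j-\frac12\oint_{\rm eig}\rho\,\Xi\beta\chi\bar\chi ,
\ee
where the last contour surrounds only the eigenvalues of $J$. Replace $\eta_0$ and the $\eta_j$ of the large roots by
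\[
\vartheta_0=\eta_0+\sum_{\rm large}\eta_jv_j,\qquad
\vartheta_i=\sum_{\rm large}\eta_jv_j^{\,i+1}\quad(1\le i\le p-f).
\]
For bounded $w$ these variables contribute $\sum_i\vartheta_i(w^i+o(1))$ to $\chi$. Next substitute $\vartheta_i\to\vartheta_i/\tau$, and $\eta_i\to\eta_i/\tau$ for the bounded roots. This changes the solution only by a constant factor.

By (\ref{est}), the linear term of (\ref{F2}) now has a finite limit. A quadratic term survives only if its coefficient was of order $\tau^2$ before the substitution. The last integral has at most double poles, so it is $O(\tau)$ and drops out. The same is true of most of the sum, since ${\cal V}=O(\tau)$ at bounded roots and ${\cal V}\sim\tau\omega v^3J_{ab}e^ae^b$ at large ones. There are two exceptions. A pair gives, by (\ref{pair}),
\[
\eta_+\eta_-\,\frac{{\cal V}(u_-)-{\cal V}(u_+)}{u_++u_-}\sim-\tau^2\,\eta_+\eta_-\,(\ell\cdot\ell_\nu)\,\beta_\nu .
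\]
Two large roots give
\[
-\frac{\vartheta_1\vartheta_2}{b_1}\,\frac{u_2^2{\cal V}(u_2)-u_1^2{\cal V}(u_1)}{v_2-v_1}\sim\tau^2\,\vartheta_1\vartheta_2\,\frac\kappa N\,J_{ab}e^ae^b .
\]
After the substitution, therefore,
\be
F-\log Z(o)\to\ell\cdot y+\sum_{i=0}^{p-f}\vartheta_i\,J^i\ell+\sum_{\rm bounded}\eta_i\,\ell_{u_i}
-\sum_{\rm pairs}\eta_+\eta_-(\ell\cdot\ell_\nu)\beta_\nu+\vartheta_1\vartheta_2\,\frac\kappa N\,J_{ab}e^ae^b .
\ee
Here $u_i$ stands for its limit, and the last term is present only if $f=p-2$.

In the exponential, the coefficient of the product of all bounded $\eta_i$ contains, up to a non-zero constant, the factor
\[
W=\prod_{\rm single}\ell_{u_i}\prod_{\rm pairs}B(\nu).
\]
By (\ref{B}), modulo $\ell$ this is the product of the single factors and a Bethe vector. Every monomial in the basis $\ell_\nu$ of $T$ is a product of unpaired factors and of some $\varphi_a$. By the Lemma, the forms $W$ therefore span $\Lambda^fT$ modulo $\ell$.

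Up to signs, $A$ and $dA$ are the coefficients of $\eta_0\eta_1\cdots\eta_p$ in $\eta_0e^F$ and in $e^F$. For $f=p$, $p-1$ and $p-2$ the variable $\eta_0$ has become, respectively,
\[
\frac{\vartheta_0}\tau,\qquad\frac{\vartheta_0}\tau-\frac{\vartheta_1}{\hat v},\qquad
\frac{\vartheta_0}\tau+\frac{\vartheta_2-b_1\vartheta_1}{\tau b_2}.
\]
We can now read off the limiting polarizations of $(A,dA)$:
\be\label{table}
\begin{array}{ll}
f=p:&\big(0,\ \ell\,W\big),\\[2pt]
f=p-1:&\big(\ell\,W,\ \pm\hat v\,\ell\,(J\ell)\,W\big),\\[2pt]
f=p-2,\ N>2:&\big(\ell\,(J\ell)\,W,\ 0\big),\\[2pt]
f=p-2,\ N=2:\quad&\big(\ell\,(J\ell)\,W,\ \pm\tfrac12\kappa\hat b\,\ell\,\Theta\,W\big).
\end{array}
\ee
The signs depend only on $p$ and $f$. In the last line we used the second relation in (\ref{B}).

In case (ii), the second components of the first two lines span $\ell\,\Lambda^p\ell^\perp$, by (\ref{split}).

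In case (i), the two roots of (\ref{onelarge}) give the two components of the second line separately. If $D>2p+1$, the first and third lines supply the remaining two summands. If $D=2p+1$, the first line is not available, but the two values of $\hat b$ give the two components of the last line separately. The form $\Theta$ is non-degenerate on the space $T$, whose dimension is $2p-2$. Multiplication by $\Theta$ is therefore an isomorphism from $\Lambda^{p-2}T$ to $\Lambda^pT$, and again we obtain both remaining summands. This proves the Proposition and Theorem 2.

\medskip
We have shown that the PCKYT reduces the equations of massive and massless forms to the ordinary differential equations (\ref{ODE}), and that no polarization is lost. Both results are local. Theorem 2 concerns Taylor expansions of finite order, and does not assert convergence of a mode expansion with given boundary conditions. Metrics for which $h$ degenerates, such as black holes with equal rotation parameters, are not covered. Imposing conditions at the axes, the horizon and infinity on (\ref{ODE}) would be the next step in a study of quasinormal modes and Hawking radiation of these fields.

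\end{document}
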